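\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{A direct proof of the mean-field limit for particle systems\\ with symmetric superlinear rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Koutsimpela's law of large numbers for particle systems on the complete graph with symmetric exchange rates $c(k,l)\leq C(k^\mu l^\nu+k^\nu l^\mu)$, where $0\leq\mu,\nu\leq 2$ and $\mu+\nu\leq 3$. The empirical measure solves the exchange-driven growth equation up to a small error, and a deterministic weighted $\ell^1$ estimate shows that approximate solutions stay close to each other. This one estimate gives convergence together with existence and uniqueness of the limit. Neither a compactness argument nor the well-posedness theory of the equation is used. The method also covers rates of order $k^2l^2$ until the second moment blows up, and gives the limit for a tagged particle under weaker moment conditions.
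\end{abstract}

\section{Introduction}

Exchange-driven growth (EDG) is a model of aggregation in which clusters change size only by passing single monomers to one another \cite{BK}. The elementary reaction is
\[
\{k\}+\{l\}\ \xrightarrow{\ c(k,l)\ }\ \{k-1\}+\{l+1\}\ .
\]
For a symmetric kernel $c$, the rate equation for the fraction $f_k(t)$ of clusters of size $k\geq0$ reads
\begin{equation}\label{EDG}
\frac{df_k}{dt}=r_{k+1}(f)f_{k+1}-2r_k(f)f_k+r_{k-1}(f)f_{k-1}\ ,\qquad r_k(f):=\sum_{l\geq1}c(k,l)f_l\ ,
\end{equation}
where the last term is absent for $k=0$. Solutions of the EDG equation have been studied in \cite{Es,Sch,ES,SG}. For kernels with a bilinear bound, Grosskinsky and Jatuviriyapornchai \cite{GJ} derived the equation from a particle system on the complete graph; see \cite{HLS,LS} for a variational approach and for continuous masses. Koutsimpela \cite[Theorem 1]{Kou} extended the derivation to symmetric superlinear kernels. That proof, the only earlier one we know of, bounds moments by H\"older's inequality with a case distinction on the exponents, verifies Aldous' tightness criterion, identifies the limit points, and concludes with the uniqueness theorem of Esenturk \cite[Theorem 6]{Es}.

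In this note we prove the same theorem by comparing the empirical measure with the solution directly. Proposition \ref{particle} says that the empirical measure is an approximate solution of \eqref{EDG}, and Proposition \ref{stability} says that two approximate solutions are close. Existence, uniqueness and convergence all follow from these two statements. The tools are Dynkin's formula, Doob's maximal inequalities and Gronwall's lemma. Sections \ref{sec:discussion} and \ref{sec:tagged} contain two short additions, on faster growing kernels and on the tagged particle limit \cite[Theorem 2]{Kou}. They are not needed for the main result.

The plan of combining a martingale estimate with Gronwall's lemma goes back to Kurtz \cite{Ku} (see also \cite{DN}), and Barbour and Luczak \cite{BL} carried it out in weighted $\ell^1$ norms for a class of models with countably many types. Here the nonlinearity is in general not locally Lipschitz in such a norm, and we use the sign of the loss term instead. For exact solutions this is the classical way to prove uniqueness, used for coagulation equations by Ball and Carr \cite{BC} and for the EDG equation by Esenturk \cite{Es}. From \cite{Es} we also take the reduction to the kernel $k^2l+kl^2$ in the moment bound. What we add is the observation that, with a finitely supported weight, the sign argument tolerates errors, and that these need only be small in each fixed coordinate.

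\section{Notation and the law of large numbers}

\subsection{Mathematical setting}

Let $\Lambda$ be a set of $L\geq2$ sites carrying $N=N_L$ particles, and let $\eta_x\in\N_0$ be the number of particles at $x$. The process $(\eta(t):t\geq0)$ is the finite Markov chain with generator
\begin{equation}\label{generator}
\Lcal H(\eta)=\frac1{L-1}\sum_{x\neq y}c(\eta_x,\eta_y)\big(H(\eta^{x\to y})-H(\eta)\big)\ ,
\end{equation}
where $\eta^{x\to y}$ is obtained from $\eta$ by moving one particle from $x$ to $y$. We assume that
\begin{equation}\label{symmetry}
c(k,l)=c(l,k)\geq0\ ,\qquad c(0,l)=0\ ,
\end{equation}
and that for some $C>0$ and $0\leq\mu,\nu\leq2$ with $\mu+\nu\leq3$,
\begin{equation}\label{kernel}
c(k,l)\leq C(k^\mu l^\nu+k^\nu l^\mu)\ .
\end{equation}
For a sequence $u=(u_k)_{k\geq0}$ we write
\[
m_n(u)=\sum_{k\geq1}k^nu_k\ ,\qquad \|u\|=\sum_{k\geq1}k^2|u_k|\ ,\qquad \Delta u_k=u_{k+1}-2u_k+u_{k-1}\ ,
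\]
with $u_{-1}=0$. If $u$ is the difference of two probability vectors, then $|u_0|\leq\|u\|$. Hence $\|\cdot\|$ defines a complete metric on the probability vectors with finite second moment.

The empirical measure is $F^L_k(t)=\frac1L\#\{x:\eta_x(t)=k\}$. We let $L\to\infty$ with $N/L\to\rho>0$ and put $\bar\rho=\sup_LN/L$. We fix a probability vector $f^0$ with
\begin{equation}\label{datum}
m_1(f^0)=\rho\ ,\qquad m_4(f^0)<\infty\ ,
\end{equation}
and assume that the initial configurations satisfy
\begin{equation}\label{initial}
F^L_k(0)\to f^0_k\ \text{ in probability for all }k\geq0\ ,\qquad \sup_L\E\big[m_3(F^L(0))\big]<\infty\ .
\end{equation}
These are the hypotheses of \cite[Theorem 1]{Kou}, except that we do not need strictly positive rates.

Denote the right-hand side of \eqref{EDG} by $Q_k(f)$. A \emph{path} is a family $g(t)$ of nonnegative sequences, measurable in $t$, for which $m_2(g(t))$ is bounded on compact time intervals. A \emph{solution} is a path with $g_k(t)=f^0_k+\int_0^tQ_k(g(s))\,ds$ for all $k$ and $t$.

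\subsection{Convergence of the empirical process}

\begin{thm}\label{lln}
Assume \eqref{symmetry}--\eqref{initial}. Then \eqref{EDG} has a unique global solution $f$ with $f(0)=f^0$. It consists of probability vectors, its fourth moment is locally bounded, and for every $T>0$
\begin{equation}\label{convergence}
\sup_{t\leq T}\|F^L(t)-f(t)\|\to0\quad\text{in probability as }L\to\infty\ .
\end{equation}
In particular, for every bounded $h:\N_0\to\R$,
\begin{equation}\label{weak}
\Big(\sum_{k\geq0}F^L_k(t)h(k):t\geq0\Big)\to\Big(\sum_{k\geq0}f_k(t)h(k):t\geq0\Big)\quad\text{weakly on }D_{[0,\infty)}(\R)\ .
\end{equation}
\end{thm}

\section{Proof of the main result}\label{sec:proof}

For $k\geq l\geq1$ we have $k^\mu l^\nu\leq k^2l^{\mu+\nu-2}\leq k^2l$, and likewise with $\mu$ and $\nu$ exchanged. Dividing $c$ by $2C$ only rescales time, so we may assume that $c(k,l)\leq kl\max\{k,l\}$. We use this in the forms
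\begin{equation}\label{bounds}
c(k,l)\leq k^2l+kl^2\qquad\text{and}\qquad c(k,l)\leq k^2l^2\ .
\end{equation}
The second one gives
\begin{equation}\label{rate}
|r_k(u)|\leq k^2\|u\|\quad\text{for all }k\geq0\ .
\end{equation}
Fix $T>0$. For $R\in\N$, define the \emph{defect} of a path $g$ on $[0,T]$ by
\[
D_R(g)=\max_{0\leq k\leq2R}\ \sup_{t\leq T}\Big|g_k(t)-f^0_k-\int_0^tQ_k(g(s))\,ds\Big|\ .
\]
Thus $g$ is a solution on $[0,T]$ if and only if $D_R(g)=0$ for all $R$.

\subsection{Moment and martingale bounds}

\begin{prop}\label{particle}
Consider processes \eqref{generator} with $N/L\leq\bar\rho$ which satisfy \eqref{initial}, and let $\kappa=56\bar\rho$.
\begin{itemize}
\item[(a)] For $n\in\{3,4\}$ and $b>0$,
\[
\P\Big[\sup_{t\leq T}m_n(F^L(t))>b\Big]\leq \frac{e^{\kappa T}}{b}\,\E\big[m_n(F^L(0))\big]\ .
\]
\item[(b)] For every $R$, $D_R(F^L)\to0$ in probability as $L\to\infty$.
\end{itemize}
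\end{prop}

\begin{proof}
Write $F=F^L$ and $m_n=m_n(F)$. By symmetry of $c$, a site gains and loses particles at the same rate. So for every sequence $h$,
\begin{align}
\Lcal\sum_jh_jF_j&=\frac1{L(L-1)}\sum_{x\neq y}c(\eta_x,\eta_y)\,\Delta h_{\eta_x}\nonumber\\
&=\frac L{L-1}\sum_{j,l\geq1}c(j,l)F_jF_l\,\Delta h_j-\frac1{L-1}\sum_{j\geq1}c(j,j)F_j\,\Delta h_j\ .\label{drift}
\end{align}

(a) For $h_j=j^n$ and $j\geq1$ we have $0\leq\Delta h_j\leq14j^{n-2}$. By \eqref{drift} and the first bound in \eqref{bounds},
\[
\Lcal m_n\leq28\,(m_1m_n+m_2m_{n-1})\leq56\,m_1m_n\leq\kappa\, m_n\ ,
\]
because $2(m_1m_n-m_2m_{n-1})=\sum_{j,l}jl(j-l)(j^{n-2}-l^{n-2})F_jF_l\geq0$. Hence $e^{-\kappa t}m_n(F(t))$ is a nonnegative supermartingale, and (a) is its maximal inequality. It also follows from \eqref{initial} that $I_L:=\int_0^T\E[m_3(F(t))]\,dt$ is bounded in $L$.

(b) Fix $k$ and take $h=\one_{\{k\}}$. Then $|\Delta h|\leq2$, and the sum over $j,l$ in \eqref{drift} equals $Q_k(F)$. Since $S:=\sum_{j,l}c(j,l)F_jF_l\leq2\bar\rho m_3$ and $c(j,j)\leq2j^3$, we get
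\[
\E\int_0^T|\Lcal F_k-Q_k(F)|\,dt\leq\frac{4\bar\rho+4}{L-1}\,I_L\to0\ .
\]
The chain jumps at total rate at most $L^2S/(L-1)$, and each jump changes $F_k$ by at most $2/L$. By Doob's inequality, the martingale $M(t)=F_k(t)-F_k(0)-\int_0^t\Lcal F_k\,ds$ therefore satisfies
\[
\E\Big[\sup_{t\leq T}M(t)^2\Big]\leq4\,\E\big[M(T)^2\big]\leq\frac{32\bar\rho}{L-1}\,I_L\to0\ .
\]
Together with $F_k(0)\to f^0_k$, these two estimates prove (b).
\end{proof}

\subsection{Stability of approximate solutions}

The next estimate is deterministic, and the only growth bound it uses is \eqref{rate}. A fourth moment is required of just one of the two paths.

\begin{prop}\label{stability}
Let $g$ and $\varphi$ be paths with $m_2(g)\leq b$ and $m_4(\varphi)\leq b$ on $[0,T]$. Let $R\in\N$ and $\delta=D_R(g)+D_R(\varphi)$. Then for all $t\leq T$,
\begin{equation}\label{key}
\sum_{k\leq R}k^2|g_k(t)-\varphi_k(t)|\leq8b\int_0^t\|g(s)-\varphi(s)\|\,ds+(2+32bT)R^5\delta\ .
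\end{equation}
If also $m_3(g)\leq b$ on $[0,T]$, then with $K=e^{8bT}(2b+2+32bT)$,
\begin{equation}\label{close}
\sup_{t\leq T}\|g(t)-\varphi(t)\|\leq K\Big(\frac1R+R^5\delta\Big)\ .
\end{equation}
\end{prop}

\begin{proof}
The difference $u=g-\varphi$ may jump, so we differentiate instead the Lipschitz functions
\[
v_k(t)=\int_0^t\big(Q_k(g)-Q_k(\varphi)\big)\,ds\ ,\qquad\text{which satisfy }|u_k-v_k|\leq\delta\text{ for }k\leq2R\ .
\]
Almost everywhere, $v'$ is the second difference of the sequence
\[
r_k(g)g_k-r_k(\varphi)\varphi_k=r_k(g)u_k+r_k(u)\varphi_k\ .
\]
Put $p_k=r_k(g)|u_k|$ and $q_k=|r_k(u)|\varphi_k$. By \eqref{rate}, $p_0=q_0=0$ and
\begin{equation}\label{pq}
\sum_kp_k\leq m_2(g)\|u\|\leq b\|u\|\ ,\qquad\sum_kk^2q_k\leq m_4(\varphi)\|u\|\leq b\|u\|\ .
\end{equation}
For $1\leq k\leq2R$ we have $\sgn(v_k)u_k\geq|v_k|-\delta\geq|u_k|-2\delta$ and $r_k(g)\leq4R^2b$. We use this for the loss term $-2r_k(g)u_k$ and bound all other terms by their absolute values. This gives, almost everywhere,
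\begin{equation}\label{sign}
|v_k|'=\sgn(v_k)\,v_k'\leq\Delta p_k+(q_{k+1}+2q_k+q_{k-1})+16bR^2\delta\ .
\end{equation}

Now take as a weight the square of a tent function,
\begin{equation}\label{weight}
w_k=\big(\min\{k,(2R-k)_+\}\big)^2\ .
\end{equation}
It equals $k^2$ for $k\leq R$ and vanishes for $k\geq2R$, and $\sum_kw_k\leq2R^3$. For all $k\geq1$,
\[
\Delta w_k\leq2\qquad\text{and}\qquad w_{k+1}+2w_k+w_{k-1}\leq6k^2\ .
\]
Indeed, $\Delta w_k$ is negative at $k=R$, equals $1$ at $k=2R$, and is $2$ or $0$ elsewhere. The second bound follows from $w_k\leq k^2$. Multiplying \eqref{sign} by $w_k$, shifting indices in the finite sums and using \eqref{pq}, we obtain
\[
\frac d{dt}\sum_kw_k|v_k|\leq2\sum_kp_k+6\sum_kk^2q_k+32bR^5\delta\leq8b\|u\|+32bR^5\delta\ .
\]
Since $v(0)=0$ and $\sum_{k\leq R}k^2|u_k|\leq\sum_kw_k|v_k|+2R^3\delta$, integration yields \eqref{key}.

If $m_3(g)\leq b$, then $\sum_{k>R}k^2|u_k|\leq2b/R$. Adding this to \eqref{key} and applying Gronwall's lemma gives \eqref{close}.
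\end{proof}

\subsection{Existence, uniqueness and convergence}

\begin{proof}[Proof of Theorem \ref{lln}]
\emph{Existence.} The particle system itself supplies approximate solutions. Start an auxiliary system with $\lfloor Lf^0_k\rfloor$ sites of occupation $k$ for each $k\geq1$ and all other sites empty. Its initial empirical measure converges to $f^0$ and has moments no larger than those of $f^0$, so Proposition \ref{particle} applies. By (a), its fourth moment is at most $b=2e^{\kappa T}m_4(f^0)$ throughout $[0,T]$ with probability at least $1/2$. By (b), for each $n\in\N$ we can therefore take $L$ large and pick a realization $g^n$ of its empirical measure with
\[
\sup_{t\leq T}m_4(g^n(t))\leq b\qquad\text{and}\qquad D_n(g^n)\leq1/n\ .
\]
For every fixed $R$ we have $D_R(g^n)\to0$, so \eqref{close} gives
\[
\limsup_{n,n'\to\infty}\ \sup_{t\leq T}\|g^n(t)-g^{n'}(t)\|\leq K/R\ .
\]
Thus $(g^n)$ is Cauchy and converges uniformly to a path $f$ of probability vectors, with $m_4(f)\leq b$ by Fatou's lemma. By \eqref{rate}, $Q_k(g^n)\to Q_k(f)$ uniformly, so $f$ is a solution on $[0,T]$. The series $r_k(f)$ converge uniformly in time, so \eqref{EDG} also holds in the classical sense.

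\emph{Uniqueness.} Let $g$ be any solution on $[0,T]$, and enlarge $b$ so that $m_2(g)\leq b$. Apply \eqref{key} with $\varphi=f$ and $\delta=0$, and let $R\to\infty$. Gronwall's lemma gives $g_k=f_k$ for $k\geq1$, and the equation for $k=0$ then gives $g_0=f_0$. In particular, the solutions for different $T$ are consistent and define a unique global solution.

\emph{Convergence.} Let $\veps>0$. By Proposition \ref{particle}(a) and \eqref{initial}, there is $b\geq\sup_{t\leq T}m_4(f(t))$ such that $\P[\sup_{t\leq T}m_3(F^L(t))>b]\leq\veps$ for all $L$. Choose $R$ with $K/R\leq\veps$. Then \eqref{close} with $g=F^L$ and $\varphi=f$ gives
\[
\P\Big[\sup_{t\leq T}\|F^L(t)-f(t)\|>2\veps\Big]\leq\veps+\P\big[KR^5D_R(F^L)>\veps\big]\ .
\]
The last term tends to $0$ by Proposition \ref{particle}(b), which proves \eqref{convergence}. Finally,
\[
\Big|\sum_{k\geq0}(F^L_k-f_k)h(k)\Big|\leq2\sup_k|h(k)|\;\|F^L-f\|\ .
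\]
Locally uniform convergence in probability implies weak convergence in the Skorokhod topology, so \eqref{weak} follows.
\end{proof}

\section{Discussion: Faster growing kernels}\label{sec:discussion}

For the product kernel $c(k,l)=(kl)^\gamma$, Theorem \ref{lln} covers $\gamma\leq3/2$. For $3/2<\gamma\leq2$ solutions blow up in finite time \cite{BK,ES}, and convergence of the particle system is left open in \cite{Kou}. If $c$ is symmetric with $c(k,l)\leq Ck^2l^2$, a solution still exists on $[0,T]$ whenever $2C\,m_2(f^0)\,T<1$ \cite[Theorem 2.5]{SG}. Since Proposition \ref{stability} does not use $\mu+\nu\leq3$, convergence holds for as long as the second moment stays bounded.

\begin{prop}\label{local}
Assume \eqref{symmetry}, \eqref{datum}, \eqref{initial} and $c(k,l)\leq Ck^2l^2$. If $f$ is a solution on $[0,T]$, then \eqref{convergence} holds for this $T$.
\end{prop}

\begin{proof}
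Rescale time so that $C=1$, and let $a=\sup_{t\leq T}m_2(f(t))$. We first bound $m_4(f)$. With $w$ as in \eqref{weight}, put $H_R=\sum_kw_k^2f_k$, so that $H_R\leq aR^2$. For $k\geq1$ we have $\Delta(w^2)_k\leq14k^2\one_{\{k\leq2R\}}$. Hence \eqref{EDG} and \eqref{rate} give
\[
H_R(t)\leq m_4(f^0)+14a\int_0^tH_{2R}(s)\,ds\ .
\]
After $n$ iterations the remainder is at most $aR^2(56aT)^n/n!$, which tends to $0$. So $H_R(t)\leq m_4(f^0)e^{14aT}$ for all $R$, and $m_4(f(t))$ obeys the same bound.

Let $\tau=T\wedge\inf\{t:m_2(F^L(t))>a+1\}$, and repeat the proof of Proposition \ref{particle} for the process stopped at $\tau$. Before $\tau$, \eqref{drift} gives $\Lcal m_3\leq12m_2m_3\leq12(a+1)m_3$, so $\sup_{t\leq\tau}m_3(F^L(t))$ is bounded in probability. In part (b) we now have $S\leq(a+1)^2$, and the last sum in \eqref{drift} is at most $2(k+1)^4$ in absolute value. So the defects of $F^L$ on $[0,\tau]$ tend to $0$ in probability. Applying \eqref{close} pathwise on $[0,\tau]$, we find as before that $\sup_{t\leq\tau}\|F^L(t)-f(t)\|\to0$ in probability. On $\{\tau<T\}$ this supremum exceeds $1$, so $\P[\tau<T]\to0$.
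\end{proof}

The argument gives no information at or after the blow-up time, or for $\gamma>2$.

\section{Tagged particles}\label{sec:tagged}

\subsection{Notation and result}

We return to the assumptions of Theorem \ref{lln} and tag one particle, with position $X(t)$. When a particle leaves the site $X$, it is the tagged one with probability $1/\eta_X$. Let $W^L(t)=\eta_{X(t)}(t)$. For a probability vector $g$ and $n,j\in\N$, put
\[
\lambda(n,j;g)=\sum_{l\geq1}c(n,l)g_l\Big(\one_{\{j=n+1\}}+\frac{n-1}n\one_{\{j=n-1\}}+\frac1n\one_{\{j=l+1\}}\Big)\ .
\]
The three terms describe an arrival, the departure of an untagged particle, and a jump of the tagged particle. Given the state $(\eta,X)$, the process $W^L$ moves from $n$ to $j\neq n$ at rate $\lambda(n,j;G)$, where
\[
G=\frac{LF^L-\one_{\{n\}}}{L-1}
\]
is the empirical measure of the other sites. Let $\hat W$ be the time-inhomogeneous Markov chain on $\N$ with jump rates $\lambda(n,j;f(t))$. This is the limit process found in \cite{KG,Kou}.

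\begin{thm}\label{tagged}
In addition to the hypotheses of Theorem \ref{lln}, let $W^L(0)$ converge in distribution to $\hat W(0)$. Then $\hat W$ does not explode, and for every $T>0$ the law of $(W^L(t):t\leq T)$ converges in total variation to that of $(\hat W(t):t\leq T)$. In particular, $W^L\to\hat W$ weakly on $D_{[0,\infty)}(\N)$.
\end{thm}

Weak convergence is obtained in \cite[Theorem 2]{Kou} under uniform bounds on $\E[m_9(F^L(0))]$ and $\E[W^L(0)^4]$. The convergence of $W^L(0)$, which is necessary for the conclusion, is implicit there.

\subsection{Proof of Theorem \ref{tagged}}

Normalize $c$ as in Section \ref{sec:proof} and let $b=\sup_{t\leq T}m_4(f(t))$. On $[0,T]$, the chain $\hat W$ leaves $n$ at rate at most $2bn^2$, and its drift is
\[
\sum_j\lambda(n,j;f)(j-n)=\frac1n\sum_{l\geq1}c(n,l)f_l\,(l+2-n)\leq2bn\ .
\]
So, given $\hat W(0)=n$, the process $e^{-2bt}\hat W(t)$ stopped when $\hat W$ first exceeds $R$ is a supermartingale, and $\hat W$ exceeds $R$ by time $T$ with probability at most $ne^{2bT}/R$. Hence there is no explosion, and $\theta_R:=\P[\sup_{t\leq T}\hat W(t)>R]\to0$ as $R\to\infty$.

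We use the basic coupling of jump processes (see e.g.\ \cite{Li}). As $\N$ is discrete, the initial values can be coupled so that $\P[W^L(0)\neq\hat W(0)]\to0$. While $W^L=\hat W=n$, a transition of $(\eta,X)$ that takes $W^L$ to $j\neq n$ is copied by $\hat W$ with probability $\min\{1,\lambda(n,j;f)/\lambda(n,j;G)\}$. In addition, $\hat W$ jumps alone to $j$ at rate $(\lambda(n,j;f)-\lambda(n,j;G))_+$. From the first time $\sigma$ at which $W^L\neq\hat W$, the processes $(\eta,X)$ and $\hat W$ run independently. Both then have their prescribed laws. Before $\sigma$, a disagreement occurs at rate at most
\[
\sum_j|\lambda(n,j;G)-\lambda(n,j;f)|\leq2n^2\|G-f\|\leq2n^2\Big(2\|F^L-f\|+\frac{b+n^2}{L-1}\Big)\ .
\]
Therefore, for all $R\in\N$ and $\veps>0$,
\begin{align*}
\P[\sigma\leq T]\leq{}&\P\big[W^L(0)\neq\hat W(0)\big]+\theta_R+\P\Big[\sup_{t\leq T}\|F^L(t)-f(t)\|>\veps\Big]\\
&+2R^2T\Big(2\veps+\frac{b+R^2}{L-1}\Big)\ .
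\end{align*}
Let $L\to\infty$ using \eqref{convergence}, then $\veps\to0$, and then $R\to\infty$. This shows that $\P[\sigma\leq T]\to0$, and this probability bounds the total variation distance. \qed

\end{document}
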